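\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ii}{{\bm i}}
\newcommand{\jj}{{\bm j}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\nf}{\lVert{\bm i}\rVert}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{On facets of string cones and string polytopes in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

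\begin{abstract}
Every reduced word for the longest element of a Weyl group determines a string cone, and the number of its facets depends on the word. The words with a simplicial string cone have been classified in types $A$, $B$ and $C$. We classify them for all simple Lie algebras, and find that there are none in types $D$, $E$ and $F$. In type $D_n$ we prove that the least number of facets is $n^2-3$, and we determine the words which attain it. As an application, we characterize the string polytopes of Gelfand--Tsetlin type in types $B$ and $C$ for every regular highest weight.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

String parametrizations identify the crystal basis of an irreducible representation of a complex simple Lie algebra $\g$ with the set of lattice points of a polytope \cite{Lit,BZ}. Let $I$ be the Dynkin diagram of $\g$, with $n$ nodes, and let $R(w_0)$ be the set of reduced words for the longest element $w_0$ of the Weyl group. Write $N$ for the length of $w_0$. Each $\ii\in R(w_0)$ has a string cone $\Cone_\ii\subseteq\R^N$, from which the string polytope $\Delta_\ii(\lambda)$ of a dominant integral weight $\lambda$ is cut out by $N$ further inequalities. These polytopes give toric degenerations of the flag variety \cite{Cal} and are Newton--Okounkov bodies of it \cite{Kav}.

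The number $\nf$ of facets of $\Cone_\ii$ is at least $N$, with equality exactly when the cone is simplicial. Cho--Kim--Lee--Park \cite{CKLP} found all words with $\nf=N$ in type $A$, and Cho--Fujita--Lee \cite{CFL} did so in types $B$ and $C$. Both papers count the paths in wiring diagrams introduced by Gleizer--Postnikov \cite{GP}. Here we solve the problem in every type by a method which needs no such diagrams.

A \emph{flag} is a chain $\emptyset=J_0\subset J_1\subset\dots\subset J_n=I$ with $|J_s|=s$. A word in $R(w_0)$ is \emph{adapted} to the flag if, for each $s$, it begins with a reduced word for the longest element of the parabolic subgroup of $J_s$. The flag is \emph{linear} if $n\le2$, or if $J_2,\dots,J_n$ are connected and all belong to the same series $A$, $B$ or $C$, where $B_2=C_2$. Two words are \emph{commutation equivalent} if they are related by exchanges of adjacent commuting letters. Let $P_{++}$ be the set of regular dominant integral weights. Our main result is the following.

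\begin{theorem}[see Theorem~\ref{thm:simplicial}]\label{intro1}
Let $\g$ be any simple Lie algebra. For $\ii\in R(w_0)$, the following are equivalent.
\begin{enumerate}
\item $\Delta_\ii(\lambda)$ has $2N$ facets for some, equivalently for every, $\lambda\in P_{++}$.
\item $\Cone_\ii$ is simplicial.
\item $\g$ is of type $A_n$, $B_n$, $C_n$ or $G_2$, and $\ii$ is commutation equivalent to a word adapted to a linear flag.
\end{enumerate}
In particular, no string cone is simplicial in types $D_n$ $(n\ge4)$, $E_6$, $E_7$, $E_8$ and $F_4$.
\end{theorem}

In the latter types one then asks how few facets there can be. We give a general lower bound and a complete answer in type $D$. Thus the minimum and the minimizing words are determined in all classical types.

\begin{theorem}[see Proposition~\ref{prop:DEF} and Theorem~\ref{thm:D}]\label{intro2}
Let $\nu$ be the number of subdiagrams of $I$ of type $D_k$ $(k\geq4)$, $E_6$, $E_7$, $E_8$ or $F_4$. Then $\nf\ge N+\nu$ for all $\ii\in R(w_0)$. In type $D_n$ with $n\ge4$, this reads
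\[
\nf\ge n^2-3,
\]
and equality holds if and only if $\ii$ is commutation equivalent to a word adapted to one of the twelve flags of type $A_1\subset A_2\subset A_3\subset D_4\subset\dots\subset D_n$.
\end{theorem}

We do not determine the exact minimum in types $E$ and $F$; see Remark~\ref{rem:E}.

In types $B_n$ and $C_n$ there are two linear flags, with adapted words
\begin{align*}
\ii^{(n)}&=(n,\ n-1,n,n-1,\ \ n-2,n-1,n,n-1,n-2,\ \dots,\ 1,2,\dots,n,\dots,2,1),\\
\jj^{(n)}&=(n-1,\ n,n-1,n,\ \ n-2,n-1,n,n-1,n-2,\ \dots,\ 1,2,\dots,n,\dots,2,1).
\end{align*}
By \cite[Corollary~7]{Lit}, the polytope $\Delta_{\ii^{(n)}}(\lambda)$ is affinely equivalent to the Gelfand--Tsetlin polytope, and unimodularly so in type $C$. It is shown in \cite[Theorem~1.2]{CFL} that no other word has the latter property when $\g$ is of type $C$ and $\lambda$ is the sum $\rho$ of the fundamental weights. For rank two and $\lambda=2\rho$, see also Hong--Kim--Lee \cite{HKL}. We remove the restriction on the weight and include type $B$.

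\begin{theorem}[Theorem~\ref{thm:GT}]\label{intro3}
Let $\g$ be of type $B_n$ or $C_n$ with $n\ge2$, and let $\lambda\in P_{++}$. Then $\Delta_\ii(\lambda)$ is unimodularly equivalent to $\Delta_{\ii^{(n)}}(\lambda)$ if and only if $\ii=\ii^{(n)}$. For $n\ge3$ the same holds for affine equivalence.
\end{theorem}

We start from the inequalities of Berenstein--Zelevinsky \cite{BZ}, among which the facets correspond to the vertices of $n$ polytopes. This viewpoint appears, in terms of cluster potentials, in \cite{KS,LFS}. We construct two families of such vertices for an arbitrary word. If there are only $N$ facets, the second family lies in the first. This makes the derivatives of certain coordinate functions on the unipotent group into monomials, and the Serre relations then restrict both the word and the diagram. The construction was suggested by the type $A$ duality between string inequalities and crystal operators on Lusztig data \cite{Zel,GKS}, and by the bricks over preprojective algebras attached to a reduced word (see \cite{BKT}). Neither theory is used in the proofs.

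Section~\ref{sec:BZ} recalls the Berenstein--Zelevinsky inequalities and rewrites them using root vectors. The two families of facets are constructed in Section~\ref{sec:facets}. Theorems~\ref{intro1} and~\ref{intro2} are proved in Sections~\ref{sec:simplicial} and~\ref{sec:D}, and Theorem~\ref{intro3} in Section~\ref{sec:GT}.

\section{Berenstein--Zelevinsky description of string cones}\label{sec:BZ}

The inequalities involve the Langlands dual $\check\g$ of $\g$. Until the end of Section~\ref{sec:D}, roots, modules and Dynkin types therefore refer to $\check\g$, and we use Bourbaki's numbering. Let $\Phi^+$, $\alpha_i$, $\varpi_i$ and $E_i,F_i$ be the positive roots, simple roots, fundamental weights and Chevalley generators of $\check\g$. We regard weights of $\g$ as coweights of $\check\g$, and write $X^{(a)}=X^a/a!$.

\subsection{Convex orders and trails}
Fix $\ii=(i_1,\dots,i_N)\in R(w_0)$ and put $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. This defines a total order $\beta_1\prec\dots\prec\beta_N$ on $\Phi^+$ with the following standard properties.
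\begin{itemize}
\item[(C1)] The positive roots in any plane occur in one of their two angular orders. In particular, a root which is a sum of two positive roots lies between them.
\item[(C2)] $\beta_k$ is not a nonnegative combination of $\beta_{k+1},\dots,\beta_N$.
\item[(C3)] The letters $i_k,i_{k+1}$ commute if and only if $\beta_k\perp\beta_{k+1}$. Exchanging them exchanges these two roots, and two coordinates of the string cone.
\end{itemize}
The string polytope is
\[
\Delta_\ii(\lambda)=\{a\in\Cone_\ii\mid \ell_k(a)\le\langle\alpha_{i_k},\lambda\rangle\text{ for all }k\},\qquad
\ell_k(a)=a_k+\sum_{l>k}\langle\alpha_{i_k},\alpha_{i_l}^\vee\rangle a_l .
\]

Fix $i\in I$, and let $V$ be the irreducible module of highest weight $\varpi_i$. A \emph{trail} is a sequence of weights $\varpi_i=\gamma_0,\gamma_1,\dots,\gamma_N=w_0s_i\varpi_i$ such that $\gamma_{k-1}-\gamma_k=c_k\alpha_{i_k}$ with $c_k\in\Z_{\ge0}$, and such that $E_{i_1}^{c_1}\cdots E_{i_N}^{c_N}$ is nonzero on the weight space $V_{\gamma_N}$. It defines a vector $d\in\Z^N$ by $d_k=\frac12\langle\gamma_{k-1}+\gamma_k,\alpha_{i_k}^\vee\rangle$. Let $\mathcal D_i$ be the set of these vectors, and let $\Pi_i$ be its convex hull.

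\begin{theorem}[{\cite[Theorem~3.10]{BZ}}]\label{thm:BZ}
The cone $\Cone_\ii\subseteq\R_{\ge0}^N$ is the set of $a\in\R^N$ such that $d\cdot a\ge0$ for all $i\in I$ and $d\in\mathcal D_i$.
\end{theorem}

Let $v\in V$ be a highest weight vector and put $v'=F_iv$. Let $\xi\in V^*$ be the covector with $\xi v=1$ which kills the other weight spaces. Let $\bar s_j$ be the lift of $s_j$ given by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The conjugates $e_k,f_k$ of $E_{i_k},F_{i_k}$ by $\bar s_{i_1}\cdots\bar s_{i_{k-1}}$ are root vectors for $\pm\beta_k$. For $d\in\Z$, set
\[
\Theta_k(d)=\sum_{a,b\ge0,\ a-b=d}(-1)^af_k^{(b)}e_k^{(a)} .
\]

\begin{lemma}\label{lem:theta}
A vector $d\in\Z^N$ lies in $\mathcal D_i$ if and only if $\xi\,\Theta_1(d_1)\cdots\Theta_N(d_N)\,v'\ne0$. In particular,
\begin{equation}\label{eq:weight}
\sum_kd_k\beta_k=\alpha_i\qquad\text{for all }d\in\Pi_i .
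\end{equation}
\end{lemma}

\begin{proof}
In $SL_2$ we have $\exp(tE)=\exp(t^{-1}F)\exp(-tE)\operatorname{diag}(t,t^{-1})\,\bar s$. Apply this to a vector $u$ of weight $r$, and compare the coefficients of $t^c$. We get $E^{(c)}u=\Theta(c+r)\bar su$, where $\Theta$ is formed from $E,F$ as above and $E^{(c)}=0$ for $c<0$. Since $d_k=c_k+\langle\gamma_k,\alpha_{i_k}^\vee\rangle$, we obtain for $0\ne u\in V_{\gamma_N}$ that
\[
E_{i_1}^{(c_1)}\cdots E_{i_N}^{(c_N)}u=\Theta_1(d_1)\cdots\Theta_N(d_N)\,\bar s_{i_1}\cdots\bar s_{i_N}u .
\]
Here $c\mapsto d$ is a bijection of $\Z^N$, and $\bar s_{i_1}\cdots\bar s_{i_N}u$ is a nonzero multiple of $v'$. This proves the first claim. The second follows because $\Theta_k(d_k)$ has weight $d_k\beta_k$.
\end{proof}

\subsection{Facets and adapted words}

\begin{proposition}\label{prop:facets}
The facets of $\Cone_\ii$ correspond bijectively to the vertices of the polytopes $\Pi_i$, $i\in I$. For $\lambda\in P_{++}$, the facets of $\Delta_\ii(\lambda)$ are given by those of $\Cone_\ii$ and by the $N$ forms $\ell_k$. Hence there are $\nf+N$ of them.
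\end{proposition}

\begin{proof}
Define $a^\lambda\in\R^N$ by $a_k^\lambda=\langle\beta_k,-w_0\lambda\rangle=\langle\alpha_{i_k},s_{i_{k+1}}\cdots s_{i_N}\lambda\rangle$. By \eqref{eq:weight}, it is an interior point of $\Cone_\ii$. So the facets of $\Cone_\ii$ correspond to the extreme rays of the cone spanned by the $\Pi_i$. The linear map in \eqref{eq:weight} sends these polytopes to the linearly independent vectors $\alpha_i$. Hence the extreme rays are exactly the rays through their vertices.

Near the origin, $\Delta_\ii(\lambda)$ coincides with $\Cone_\ii$. Since $\ell_k(a^\lambda)=\langle\alpha_{i_k},\lambda\rangle$ for all $k$, near $a^\lambda$ it coincides with the simplicial cone given by the $\ell_k$. This proves the second claim.
\end{proof}

A word adapted to a flag is divided into $n$ consecutive blocks, the $s$th of which carries the roots supported on $J_s$ but not on $J_{s-1}$. We need the following known cones.

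\begin{theorem}[{\cite[Theorem~3.11]{BZ}, \cite[Sections~2 and 5--7]{Lit}}]\label{thm:product}
The string cone of an adapted word is the product of $n$ cones, one for each block. The $s$th factor depends only on the pair $J_{s-1}\subset J_s$ and on the $s$th block. For a linear flag, each factor is defined by a chain $m_1b_1\ge m_2b_2\ge\dots\ge m_tb_t\ge0$ in the coordinates $b_1,\dots,b_t$ of the block, with positive constants $m_1,\dots,m_t$. For the pair $D_{s-1}\subset D_s$ with $s\ge4$, where $D_3=A_3$, the factor is defined by the $2s-1$ inequalities
\[
b_1\ge\dots\ge b_{s-2}\ge\{b_{s-1},b_s\}\ge b_{s+1}\ge\dots\ge b_{2s-2}\ge0 .
\]
\end{theorem}

\section{Two families of facets}\label{sec:facets}

In this section we construct vertices of $\Pi_i$ with a single positive entry, and vertices with a single negative entry. We then relate them to derivatives of functions on the unipotent group.

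\subsection{Lexicographic vertices}
Keep $i$ fixed and let $\beta_m=\alpha_i$. The span $\mathfrak m_k$ of $e_1,\dots,e_k$ and $f_{k+1},\dots,f_N$ is a subalgebra, conjugate to the span of all the $f_l$. Put
\[
M_k=U(\mathfrak m_k)v'\subseteq V\quad(k\ge m),\qquad L_k=\xi\,U(\mathfrak m_k)\subseteq V^*\quad(k\ge0).
\]
By the Poincar\'e--Birkhoff--Witt theorem, $M_k$ is spanned by the vectors $f_{k+1}^{a_{k+1}}\cdots f_N^{a_N}u$ with $u\in\{v,v'\}$, and $L_k$ is spanned by the covectors $\xi e_1^{a_1}\cdots e_k^{a_k}$. Hence, for $l>m$ and $j\ge1$,
\begin{equation}\label{eq:ML}
M_{l-1}=\sum_af_l^aM_l,\quad e_lM_l\subseteq M_l,\qquad L_j=\sum_aL_{j-1}e_j^a,\quad L_{j-1}f_j\subseteq L_{j-1}.
\end{equation}
In particular $\Theta_l(d)M_l\subseteq M_{l-1}$ and $L_{j-1}\Theta_j(d)\subseteq L_j$. Define
\[
\tau_i(\beta_k)=\max\{t\mid\xi e_k^tM_k\ne0\}\quad(k\ge m),\qquad
\eta_i(\beta_k)=\max\{t\mid L_{k-1}f_k^tv'\ne0\}\quad(k>m).
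\]
In both cases $t=0$ is allowed, since $v\in M_k$ and $\xi e_m\in L_{k-1}$ respectively. For the remaining $k$ we set these numbers equal to $0$. Let $[\beta_k]$ denote the $k$th standard basis vector of $\R^N$.

\begin{proposition}\label{prop:vertices}
\begin{enumerate}
\item If $\tau=\tau_i(\beta_k)>0$, then $\Pi_i$ has the vertex
\[
d_i^+(\beta_k)=\tau[\beta_k]-\sum_{l>k}a_l[\beta_l],
\]
where $(a_{k+1},\dots,a_N)$ is the lexicographically largest sequence of nonnegative integers with $\xi e_k^\tau f_{k+1}^{a_{k+1}}\cdots f_N^{a_N}v'\ne0$.
\item If $\eta=\eta_i(\beta_k)>0$, then $\Pi_i$ has a vertex of the form
\[
d_i^-(\beta_k)=\sum_{j<k}a_j[\beta_j]-\eta[\beta_k],\qquad a_j\in\Z_{\ge0}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We show that the stated vector is the element of $\mathcal D_i$ obtained by successively minimizing $d_1,\dots,d_{k-1}$, maximizing $d_k$, and minimizing $d_{k+1},\dots,d_N$. Such an element is a vertex.

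Since $\xi f_j=0$, the covector $\xi\Theta_j(d)$ is zero for $d<0$ and equals $\pm\xi e_j^{(d)}$ for $d\ge0$. So the best conceivable start is $d_1=\dots=d_{k-1}=0$ and $d_k=\tau$. The covector $\phi_k=\xi e_k^\tau$ is nonzero on $M_k$. Suppose that $\phi_{l-1}$ is nonzero on $M_{l-1}$. By \eqref{eq:ML}, there is a largest $a_l\geq0$ such that $\phi_l=\phi_{l-1}f_l^{a_l}$ is nonzero on $M_l$. As $M_l$ is stable under $e_l$, the restriction of $\phi_{l-1}\Theta_l(d)$ to $M_l$ vanishes for $d<-a_l$, and is a nonzero multiple of $\phi_l|_{M_l}$ for $d=-a_l$. Finally, $\phi_N$ is nonzero on $M_N=\C v+\C v'$, and $\phi_Nv=0$ by (C2). Thus $\phi_Nv'\ne0$, and the claim follows from Lemma~\ref{lem:theta}.

(2) This time we successively maximize $d_N,\dots,d_{k+1}$, minimize $d_k$, and maximize $d_{k-1},\dots,d_1$. For $l\ge k$ we have $e_lv'=0$. So $\Theta_l(d)v'$ is zero for $d>0$ and equals $f_l^{(-d)}v'$ for $d\le0$. The best conceivable start is therefore $d_N=\dots=d_{k+1}=0$ and $d_k=-\eta$. Put $u_k=f_k^\eta v'$, so that $L_{k-1}u_k\ne0$. If $L_ju_{j+1}\ne0$, take the largest $a_j\ge0$ such that $u_j=e_j^{a_j}u_{j+1}$ satisfies $L_{j-1}u_j\ne0$. As $L_{j-1}$ is stable under $f_j$, the vector $\Theta_j(d)u_{j+1}$ is killed by $L_{j-1}$ for $d>a_j$. For $d=a_j$ it is a nonzero multiple of $u_j$, modulo vectors killed by $L_{j-1}$. At the end we have $\xi u_1\ne0$, and Lemma~\ref{lem:theta} applies again.
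\end{proof}

\begin{lemma}\label{lem:taueta}
If $\beta\succ\alpha_i$, then $\tau_i(\beta)-\eta_i(\beta)=\langle\alpha_i,\beta^\vee\rangle$.
\end{lemma}

\begin{proof}
Let $\beta=\beta_k$. The subalgebra $\mathfrak r=\mathfrak m_{k-1}\cap\mathfrak m_k$ is the nilradical of a parabolic subalgebra whose Levi factor contains $e_k$ and $f_k$. Since $e_kv'=0$ and $\xi f_k=0$, we have $M_k=U(\mathfrak r)v'$ and $L_{k-1}=\xi U(\mathfrak r)$. Define $\chi(z)=\xi zv'$ for $z\in U(\mathfrak r)$. Then
\[
\xi e_k^tzv'=\chi\bigl((\ad e_k)^tz\bigr),\qquad \xi zf_k^tv'=\chi\bigl((-\ad f_k)^tz\bigr).
\]
The form $\chi$ is supported in weight $\alpha_i$, and $\chi(E_i)=1$. The weight spaces of $U(\mathfrak r)$ with weights in $\alpha_i+\Z\beta$ form a finite-dimensional $\mathfrak{sl}_2$-module. Decompose it into irreducibles, and let $c$ be the largest highest weight of a summand on which $\chi$ is nonzero. With $b=\langle\alpha_i,\beta^\vee\rangle$, we get $\tau_i(\beta)=(c+b)/2$ and $\eta_i(\beta)=(c-b)/2$.
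\end{proof}

\subsection{Derivatives of coordinate functions}
Every element of the negative unipotent group is uniquely of the form
\[
u=\exp(p_{\beta_1}f_1)\cdots\exp(p_{\beta_N}f_N).
\]
We regard $p_\beta$ as a regular function of degree $\beta$ on this group, and put
\[
(\partial_iq)(u)=\frac{d}{dt}\Big|_{t=0}q\bigl(u\exp(tF_i)\bigr).
\]
The derivation $\partial_i$ lowers degrees by $\alpha_i$. The $\partial_i$ satisfy the Serre relations $(\ad\partial_j)^{1-\langle\alpha_i,\alpha_j^\vee\rangle}\partial_i=0$, and a function killed by all of them is constant. For $\beta\in\Phi^+$, let $\supp\beta\subseteq I$ be its support, and define
\[
T(\beta)=\{i\mid\partial_ip_\beta\ne0\},\qquad\Cov(\beta)=\{i\mid\beta-\alpha_i\in\Phi^+\}.
\]
Then $\emptyset\ne T(\beta)\subseteq\supp\beta$.

\begin{lemma}\label{lem:top}
Let $\beta\in\Phi^+$ and $i\in I$.
\begin{enumerate}
\item We have $i\in T(\beta)$ if and only if $\tau_i(\beta)>0$. In this case $\alpha_i\preceq\beta$.
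\item If $\beta=\alpha_i+t\sigma$ for a root $\sigma\succ\beta$ and $t\in\Z_{>0}$, then $i\in T(\beta)$. In particular, for $i\in\Cov(\beta)$, we have $i\in T(\beta)$ if and only if $\alpha_i\prec\beta$.
\item If $d_i^+(\beta)=[\beta]-t[\sigma]$, then $\partial_ip_\beta\in\C^\times p_\sigma^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta=\beta_k$, and write $u=u_1u_2$, where $u_1$ consists of the first $k$ factors. Write $\Ad(u_2)F_i=y_1+y_2$, with $y_1$ in the span of $f_1,\dots,f_k$ and $y_2$ in the span of $f_{k+1},\dots,f_N$. To first order in $t$,
\[
u\exp(tF_i)=u_1\exp(ty_1)\cdot\exp(ty_2)u_2 .
\]
By (C1), both spans are subalgebras, and $p_\beta$ is a homomorphism on the group of the first. Hence $\partial_ip_\beta$ is the coefficient of $f_k$ in $\Ad(u_2)F_i$. This vanishes if $\beta\prec\alpha_i$. It also gives (2), because $(\ad f)^tF_i\ne0$ for a root vector $f$ of weight $-\sigma$.

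By invariance of the Killing form, this coefficient is a fixed nonzero multiple of the coefficient of $E_i$ in $\Ad(u_2^{-1})e_k$. As $\xi u_2=\xi$, the latter equals
\[
\xi e_ku_2v'=\sum_a\bigl(\xi e_kf_{k+1}^{(a_{k+1})}\cdots f_N^{(a_N)}v'\bigr)\prod_{l>k}p_{\beta_l}^{a_l}.
\]
For $k\ge m$, by (C2), this polynomial is nonzero if and only if $\xi e_kM_k\ne0$. Since $e_kM_k\subseteq M_k$, that is equivalent to $\tau_i(\beta)>0$, which proves (1).

In (3), the lexicographically largest monomial is $p_\sigma^t$ by Proposition~\ref{prop:vertices}. So only variables $p_{\sigma'}$ with $\sigma'\succeq\sigma$ occur. By (C2), the only monomial of degree $t\sigma$ in these variables is $p_\sigma^t$.
\end{proof}

We call the vertices $d_i^+(\beta)$, for $\beta\in\Phi^+$ and $i\in T(\beta)$, \emph{principal}. They are pairwise distinct, since the positive entry determines $\beta$ and \eqref{eq:weight} determines $i$. In the same way, $d_i^-(\beta)$ determines $\beta$ and $i$.

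\begin{example}
For $\ii=(2,1,3,2,1,3)$ in type $A_3$, the order is
\[
\alpha_2\prec\alpha_1+\alpha_2\prec\alpha_2+\alpha_3\prec\alpha_1+\alpha_2+\alpha_3\prec\alpha_3\prec\alpha_1 .
\]
The principal vertices give the linear forms $a_1$, $a_2-a_6$, $a_3-a_5$, $a_4-a_5-a_6$, $a_5$ and $a_6$. Here $\tau_2(\beta_4)=\eta_2(\beta_4)=1$, and $d_2^-(\beta_4)$ gives a seventh facet, $a_2+a_3-a_4\ge0$.
\end{example}

\section{Simplicial string cones}\label{sec:simplicial}

In this section we prove Theorem~\ref{intro1} and the inequality in Theorem~\ref{intro2}. In rank at most two every word is adapted to a linear flag, so Theorem~\ref{thm:product} applies. We may therefore assume that the type is not $G_2$.

Define the support of a vertex $d$ as the union of the sets $\supp\beta_k$ with $d_k\ne0$. By \eqref{eq:weight}, the support of $d_i^+(\beta)$ is $\supp\beta$, and that of $d_i^-(\beta)$ is $\supp\beta\cup\{i\}$. For $J\subseteq I$, put
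\begin{equation}\label{eq:x}
x(J)=\sum_{\supp\beta=J}\bigl(|T(\beta)|-1\bigr)+\#\{\text{non-principal vertices with support }J\}.
\end{equation}
Then $x(J)\ge0$, and Proposition~\ref{prop:facets} gives
\begin{equation}\label{eq:count}
\nf=N+\sum_{J\subseteq I}x(J).
\end{equation}

\begin{definition}
A pair $(\beta,i)$ with $i\in T(\beta)$ and $\beta\ne\alpha_i$ is \emph{good} if $i\in\Cov(\beta)$ and $\partial_ip_\beta\in\C^\times p_{\beta-\alpha_i}$. A root $\beta$ is \emph{plain with top $i$} if $T(\beta)=\{i\}$ and $(\beta,i)$ is good.
\end{definition}

\begin{lemma}\label{lem:plane}
Let $i\in T(\beta)$ and $\beta\ne\alpha_i$. Suppose that every vertex $d_i^-(\sigma)$, with $\sigma$ in the plane spanned by $\alpha_i$ and $\beta$, is principal. Then one of the following holds, the last two only if the roots in this plane form a system of type $B_2$.
\begin{enumerate}
\item[(i)] The pair $(\beta,i)$ is good.
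\item[(ii)] $\alpha_i$ is long, $\beta$ is short, and $i\in\Cov(\beta)$.
\item[(iii)] $\beta=\alpha_i+2\sigma$ for a short root $\sigma$, and $\partial_ip_\beta\in\C^\times p_\sigma^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The simple root $\alpha_i$ is extreme among the positive roots of the plane, and $\alpha_i\prec\beta$. By (C1), these roots are $\alpha_i=\sigma_0\prec\sigma_1\prec\dots\prec\sigma_t$ with $t\le3$.

We claim that $\eta_i(\sigma_s)>0$ for $2\le s\le t$. For $s=t$ this follows from Lemma~\ref{lem:taueta}, as $\langle\alpha_i,\sigma_t^\vee\rangle<0$. The remaining case is $s=2$, $t=3$. There $\sigma_2\perp\alpha_i$, and $\sigma_2$ is $\alpha_i+\sigma_3$ or $\alpha_i+2\sigma_3$. So $\eta_i(\sigma_2)=\tau_i(\sigma_2)>0$ by Lemma~\ref{lem:top}.

Whenever $\eta_i(\sigma_s)>0$, the vertex $d_i^-(\sigma_s)$ is principal, so it has only two nonzero entries. By \eqref{eq:weight}, it equals $d_i^+(\sigma_{s'})$ for some $0<s'<s$. The map $s\mapsto s'$ is injective. Hence $\eta_i(\sigma_1)=0$, and for $1\le s<t$ we have
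\[
d_i^+(\sigma_s)=\tau[\sigma_s]-\eta[\sigma_{s+1}],\qquad\tau\sigma_s=\alpha_i+\eta\sigma_{s+1},\qquad\eta=\eta_i(\sigma_{s+1}).
\]
If $t\ge2$, then $\sigma_{t-1}=\alpha_i-\langle\alpha_i,\sigma_t^\vee\rangle\sigma_t$, so $\eta_i(\sigma_t)=-\langle\alpha_i,\sigma_t^\vee\rangle$. This equality also holds for $t=1$, when both sides vanish. Thus $\tau_i(\sigma_t)=0$ by Lemma~\ref{lem:taueta}, and $\beta=\sigma_s$ with $1\le s<t$.

The coefficients $(\tau,\eta)$ are $(1,1)$, unless $t=3$ and $\alpha_i$ is long. In that case they are $(2,1)$ for $s=1$ and $(1,2)$ for $s=2$. Lemma~\ref{lem:top}(3) finishes the proof.
\end{proof}

The vertices $d_i^-(\sigma)$ in this lemma have support $\supp\beta$. Consequently:
\begin{equation}\label{eq:tight}
\parbox{0.85\textwidth}{If $\beta$ is not simple and $x(\supp\beta)=0$, then $T(\beta)=\{i\}$ for some $i$, and (i), (ii) or (iii) holds. If moreover $\supp\beta$ is simply laced, then $\beta$ is plain.}
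\end{equation}

\begin{lemma}\label{lem:serre}
Suppose that $T(\beta)=\{j\}$.
\begin{enumerate}
\item[(a)] If $\beta$ is plain, then each element of $T(\beta-\alpha_j)$ is equal or adjacent to $j$.
\item[(b)] Suppose that $\beta$ is plain, and that $\beta'=\beta-\alpha_j$ has $T(\beta')=\{i\}$ with $\langle\alpha_i,\alpha_j^\vee\rangle=-1$. Then $\partial_j\partial_ip_{\beta'}=0$. If also $i$ is a leaf of $\supp\beta$ and $\alpha_i$ has coefficient one in $\beta$, then $\beta'=\alpha_i$.
\item[(c)] If $\partial_jp_\beta\in\C^\times p_\sigma^2$ and $\langle\alpha_j,\alpha_i^\vee\rangle\in\{0,-1\}$, then $i\notin T(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $i$ is neither equal nor adjacent to $j$, then $\partial_i\partial_jp_\beta=\partial_j\partial_ip_\beta=0$.

(b) We have $\partial_ip_\beta=0$ and $\partial_j^2p_\beta=0$. The relation $2\partial_j\partial_i\partial_j=\partial_j^2\partial_i+\partial_i\partial_j^2$ shows that $\partial_j$ kills the nonzero function $q=\partial_ip_{\beta'}$. Under the additional hypothesis, $q$ is killed by $\partial_l$ for $l\in\supp\beta\setminus\{i,j\}$, because $\partial_l$ commutes with $\partial_i$. It is killed by the remaining derivations for degree reasons. So $q$ is constant, and $\beta'=\alpha_i$.

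(c) From $(\ad\partial_i)^2\partial_j=0$ and $\partial_ip_\beta=0$ we get $\partial_i^2(p_\sigma^2)=0$. If $t$ is maximal with $\partial_i^tp_\sigma\ne0$, then $\partial_i^{2t}(p_\sigma^2)\ne0$. Hence $t=0$.
\end{proof}

Write $\theta_J$ for the highest root of a connected subdiagram $J$.

\begin{proposition}\label{prop:DEF}
If $J$ is of type $D_k$ $(k\ge4)$, $E_6$, $E_7$, $E_8$ or $F_4$, then $x(J)\ge1$. Consequently $\nf\ge N+\nu$.
\end{proposition}

\begin{proof}
Assume that $x(J)=0$. We divide the proof into two cases.

\smallskip\noindent
\textbf{Case 1: $J$ is simply laced.} All roots with support $J$ are plain by \eqref{eq:tight}. Start at $\theta_J$ and repeatedly subtract the simple root given by the top. Let $\beta'$ be the last root in this sequence with support $J$, and let $i$ be its top. Then $\alpha_i$ has coefficient one in $\beta'$. Also $i$ is a leaf of $J$, because $\supp(\beta'-\alpha_i)=J\setminus\{i\}$ is connected.

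In types $D$ and $E$, the only node in $\Cov(\theta_J)$ has coefficient two in $\theta_J$. So $\beta'\ne\theta_J$, and $\beta'=\beta-\alpha_j$ for a plain root $\beta$ with top $j$. We have $i\ne j$, since $\beta-2\alpha_j$ is not a root. Hence $i$ is adjacent to $j$ by Lemma~\ref{lem:serre}(a). Part (b) now gives $\beta'=\alpha_i$, which is absurd.

\smallskip\noindent
\textbf{Case 2: $J$ is of type $F_4$.} Write $abcd$ for $a\alpha_1+b\alpha_2+c\alpha_3+d\alpha_4$, where $\alpha_1,\alpha_2$ are long. The table lists the possible elements of $T(\beta)$ allowed by \eqref{eq:tight}. A star marks alternative (iii).
\[
\begin{array}{c|ccccccc}
\beta&2342&1342&1242&1222&1122&1121&1111\\\hline
i&1,\,2^*&2&3,\,1^*&2,\,4,\,1^*&1,\,4&1,\,3,\,4&1,\,4
\end{array}
\]
Only the last two of these roots are short. Below, (a), (b) and (c) refer to Lemma~\ref{lem:serre}.

Suppose that $T(2342)=\{2\}$. Then $\partial_2p_{2342}\in\C^\times p_{1121}^2$. By (c), the root $1121$ is plain with top $3$. By (a), $T(1111)=\{4\}$. This contradicts (b).

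So $2342$ is plain with top $1$, and $1342$ is plain with top $2$. By the first part of (b), $1\notin T(1242)$, so $1242$ is plain with top $3$. Then $\alpha_3\prec1242\prec1232$, so $1232$ is also plain with top $3$. Thus $p_{1222}$ is a multiple of $\partial_3^2p_{1242}$, and
\[
\partial_4\partial_3^2p_{1242}=(2\partial_3\partial_4\partial_3-\partial_3^2\partial_4)p_{1242}=0 .
\]
Together with (a), this shows that $1222$ is plain with top $2$. By (a) again, $T(1122)=\{1\}$, which contradicts (b).

The last assertion follows from \eqref{eq:count}.
\end{proof}

\begin{definition}
A node $j\in J$ is \emph{final} in $J$ if $\Cov(\beta)\setminus\{j\}\subseteq T(\beta)$ for every root $\beta$ with $j\in\supp\beta\subseteq J$.
\end{definition}

\begin{lemma}\label{lem:sort}
Let $(J_s)$ be a flag such that, for each $s$, the node of $J_s\setminus J_{s-1}$ is final in $J_s$. Then $\ii$ is commutation equivalent to a word adapted to this flag.
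\end{lemma}

\begin{proof}
Let $U_s$ be the set of positive roots supported on $J_s$ but not on $J_{s-1}$. If $\beta,\beta-\alpha_i\in U_s$ with $i\in J_{s-1}$, then $\alpha_i\prec\beta\prec\beta-\alpha_i$ by Lemma~\ref{lem:top} and (C1). Comparable elements of the root poset are joined by a chain whose steps are simple roots. Hence $\beta+\sigma\prec\beta$ whenever $\beta,\beta+\sigma\in U_s$ and $\sigma$ is a positive root supported on $J_{s-1}$. By (C1), this gives $\sigma\prec\beta+\sigma\prec\beta$.

If $\beta\in U_s$ is not orthogonal to such a root $\sigma$, then one of $\beta\pm\sigma$ lies in $U_s$, so $\sigma\prec\beta$. Therefore, when a root of $U_s$ immediately precedes a root of $U_{s'}$ with $s'<s$, the two are orthogonal and can be exchanged by (C3). Such exchanges preserve the order of non-orthogonal pairs. Repeating them puts $U_1,\dots,U_n$ in this order.
\end{proof}

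\begin{proposition}\label{prop:AB}
Suppose that $x(J')=0$ for all $J'\subseteq J$.
\begin{enumerate}
\item If $J$ is of type $A_s$ with $s\ge2$, then $T(\theta_J)$ consists of one end of $J$, and the other end is final in $J$.
\item If $J$ is of type $B_s$ with $s\ge3$, then the node whose removal leaves $B_{s-1}$ is final in $J$.
\end{enumerate}
\end{proposition}

\begin{proof}
Number the nodes of $J$ by $1,\dots,s$ in the standard way.

(1) By \eqref{eq:tight}, all non-simple roots supported on $J$ are plain. The top of $\theta_J$ is an end, say $1$. By Lemma~\ref{lem:serre}(a) and induction, the top of $\alpha_t+\dots+\alpha_s$ is $t$ for all $t<s$. So $s$ is final.

(2) Let $\alpha_t=\eps_t-\eps_{t+1}$ for $t<s$ and $\alpha_s=\eps_s$, and put $\delta_t=\eps_1+\eps_t$. For $\theta_J=\delta_2=\alpha_1+2\eps_2$, alternative (iii) would give $T(\eps_2)=\emptyset$ by Lemma~\ref{lem:serre}(c). So $\delta_2$ is plain with top $2$.

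For $3\le t\le s$, the long root $\delta_t$ is plain by \eqref{eq:tight}, with top in $\Cov(\delta_t)=\{1,t\}$. By induction its top is $t$: the value $1$ is excluded by Lemma~\ref{lem:serre}(b) for $t=3$, and by Lemma~\ref{lem:serre}(a) for $t\ge4$. Now $\alpha_s\prec\delta_s\prec\eps_1$, so $\eps_1$ is plain with top $s$. By Lemma~\ref{lem:serre}(a), $T(\eps_1-\eps_s)=\{s-1\}$. Hence $1$ is final in $J\setminus\{s\}$ by (1). We have now checked every root containing $\alpha_1$, so $1$ is final in $J$.
\end{proof}

\begin{theorem}\label{thm:simplicial}
The three conditions in Theorem~\ref{intro1} are equivalent.
\end{theorem}

\begin{proof}
Conditions (1) and (2) are equivalent by Proposition~\ref{prop:facets}. Condition (3) implies (2) by Theorem~\ref{thm:product} and (C3).

Suppose that $\Cone_\ii$ is simplicial and $n\ge3$. By \eqref{eq:count}, all $x(J)$ vanish. By Proposition~\ref{prop:DEF}, the type is $A$, $B$ or $C$. The cones of the same word in types $B_n$ and $C_n$ differ by a diagonal rescaling; see \cite[Section~5]{Kas} and \cite[Theorem~3.2]{CFL}. So we may assume that $\check\g$ is of type $A_n$ or $B_n$. Remove final nodes one at a time using Proposition~\ref{prop:AB}, until two nodes remain. Of these two, the one whose simple root comes later is final, by (C1) and Lemma~\ref{lem:top}(2). This produces a linear flag to which Lemma~\ref{lem:sort} applies.
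\end{proof}

\begin{remark}
The proof does not use the classifications of \cite{CKLP,CFL}. The list $\ii^{(n)},\jj^{(n)}$ in \cite[Theorem~1.1]{CFL} should be read up to commutation, since for $n\ge3$ the fourth and fifth letters of $\jj^{(n)}$ commute. For instance, $(2,3,2,1,3,2,3,2,1)$ also has a simplicial string cone.
\end{remark}

\section{String cones with fewest facets in type $D$}\label{sec:D}

We now complete the proof of Theorem~\ref{intro2}. In type $D_n$ we have $N=n(n-1)$ and $\nu=n-3$.

\begin{theorem}\label{thm:D}
In type $D_n$ with $n\ge4$, every $\ii\in R(w_0)$ satisfies $\nf\ge n^2-3$. Equality holds if and only if $\ii$ is commutation equivalent to a word adapted to a flag of type $A_1\subset A_2\subset A_3\subset D_4\subset\dots\subset D_n$.
\end{theorem}

\begin{proof}
The inequality is Proposition~\ref{prop:DEF}. By Theorem~\ref{thm:product}, a word adapted to such a flag has at most $1+2+3+\sum_{s=4}^n(2s-1)=n^2-3$ facets.

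Conversely, suppose that $\nf=n^2-3$. By \eqref{eq:count} and Proposition~\ref{prop:DEF}, we have $x(J)=1$ for $J$ of type $D_k$ with $k\ge4$, and $x(J)=0$ otherwise. By Proposition~\ref{prop:AB} and Lemma~\ref{lem:sort}, it suffices to show that each $J$ of type $D_k$ has a final node whose removal leaves $D_{k-1}$. We use induction on $k\ge4$.

Every proper connected subdiagram of $J$ has a final node, by Proposition~\ref{prop:AB} and the induction hypothesis. Hence
\begin{equation}\label{eq:one}
|\Cov(\beta)\setminus T(\beta)|\le1\qquad\text{whenever }\supp\beta\subsetneq J .
\end{equation}
Number the nodes of $J$ by $1,\dots,k$, so that the leaves are $1$, $k-1$ and $k$. The roots with support $J$ are $\delta_t=\eps_1+\eps_t$ for $2\le t\le k-1$. The last of them is $\kappa=\delta_{k-1}=\alpha_1+\dots+\alpha_k$, and $\Cov(\kappa)$ is the set of leaves.

\smallskip\noindent
\textbf{Step 1: $T(\kappa)$ contains a leaf, and $\kappa$ is not plain.} If $T(\kappa)$ contained no leaf, then $\kappa$ would precede $\alpha_1$, $\alpha_{k-1}$ and $\alpha_k$. Then $\kappa-\alpha_k\prec\kappa$ would precede $\alpha_1$ and $\alpha_{k-1}$, contrary to \eqref{eq:one}. If $\kappa$ were plain with top a leaf $a$, then by Lemma~\ref{lem:serre}(a) the other two leaves would lie in $\Cov(\kappa-\alpha_a)\setminus T(\kappa-\alpha_a)$. This again contradicts \eqref{eq:one}.

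\smallskip\noindent
\textbf{Step 2: $\delta_t$ is plain for $2\le t\le k-2$.} We use \eqref{eq:x} with $x(J)=1$. If $|T(\kappa)|\ge2$, then $|T(\delta_t)|=1$ and every vertex with support $J$ is principal. So Lemma~\ref{lem:plane} gives the claim.

Otherwise, by Step 1, $T(\kappa)=\{a\}$ for a leaf $a$, and $(\kappa,a)$ is not good. Lemma~\ref{lem:plane} yields a non-principal vertex $d_a^-(\sigma)$ with $\sigma\in\{\kappa,\kappa-\alpha_a\}$. It is the only non-principal vertex with support $J$, and $|T(\delta_t)|=1$. The plane spanned by $\alpha_a$ and $\sigma$ does not contain $\delta_t$. So Lemma~\ref{lem:plane} gives the claim here too.

\smallskip\noindent
\textbf{Step 3: the final node.} We have $\Cov(\delta_2)=\{2\}$, and $\Cov(\delta_t)=\{1,t\}$ for $3\le t\le k-2$. By induction, the top of $\delta_t$ is $t$ for $2\le t\le k-2$. Indeed, the value $1$ is excluded by Lemma~\ref{lem:serre}(b) for $t=3$, and by Lemma~\ref{lem:serre}(a) for $t\ge4$.

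Since $\kappa=\delta_{k-2}-\alpha_{k-2}$, Lemma~\ref{lem:serre}(a),(b) shows that $T(\kappa)$ is not a single leaf. By Step 1 and $x(J)=1$, it has exactly two elements, and every vertex with support $J$ is principal. By Lemma~\ref{lem:plane}, both elements give good pairs, so both are leaves. By Lemma~\ref{lem:serre}(a), they are adjacent to $k-2$. Thus $T(\kappa)=\{k-1,k\}$, after renumbering the leaves if $k=4$.

The derivation $\partial_1$ kills $p_\kappa$ and commutes with $\partial_{k-1}$ and $\partial_k$. So $1$ belongs to neither $T(\kappa-\alpha_{k-1})$ nor $T(\kappa-\alpha_k)$. By Proposition~\ref{prop:AB}(1), the node $1$ is final in both $J\setminus\{k-1\}$ and $J\setminus\{k\}$. We have now checked every root containing $\alpha_1$, so $1$ is final in $J$.
\end{proof}

\begin{remark}\label{rem:E}
Littelmann's standard word in type $D_n$ is adapted to a flag with $J_2$ of type $A_1\times A_1$. It is therefore not one of the minimizing words; its cone has $n^2-2$ facets.

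In types $F_4$, $E_6$, $E_7$ and $E_8$, Proposition~\ref{prop:DEF} gives the lower bounds $25$, $40$, $69$ and $128$. We do not claim that these are sharp, and the exact minima are left open.
\end{remark}

\section{Gelfand--Tsetlin type string polytopes in types $B$ and $C$}\label{sec:GT}

In this section the type refers to $\g$ itself. We combine Theorem~\ref{thm:simplicial} with the fact that, by Proposition~\ref{prop:facets}, the facet normals of $\Delta_\ii(\lambda)$ do not depend on $\lambda\in P_{++}$.

\begin{theorem}\label{thm:GT}
Let $\g$ be of type $B_n$ or $C_n$ with $n\ge2$, let $\lambda\in P_{++}$, and let $\ii\ne\ii^{(n)}$. Then $\Delta_\ii(\lambda)$ is not unimodularly equivalent to $\Delta_{\ii^{(n)}}(\lambda)$. If $n\ge3$, the two polytopes are not affinely equivalent.
\end{theorem}

\begin{proof}
Equivalent polytopes have the same number of facets, and $\ii^{(n)}$ admits no commutation. By Theorem~\ref{thm:simplicial}, it suffices to treat $\ii=\jj^{(n)}$.

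First let $\g$ be of type $C_n$. By \cite[Corollary~7]{Lit}, $\Delta_{\ii^{(n)}}(\lambda)$ is unimodularly equivalent to the Gelfand--Tsetlin polytope. Each inequality of that polytope compares a coordinate with another coordinate or with a constant. Hence any $N$ of its primitive facet normals have determinant $0$ or $\pm1$.

The cone of $\jj^{(n)}$ is given by
\[
a_1\ge0,\qquad2a_2\ge a_3\ge2a_4\ge0,\qquad a_5\ge a_6\ge\dots\ge a_9\ge0,\qquad\dots,
\]
with one chain with all coefficients equal to one for each further block; see Theorem~\ref{thm:product} and the proof of \cite[Lemma~5.17]{CFL}. Its primitive normals
\[
c_1=a_1,\quad c_2=2a_2-a_3,\quad c_3=a_3-2a_4,\quad c_4=a_4,\quad c_5=a_5-a_6,\quad c_6=a_6-a_7,\quad\dots
\]
have determinant $2$. This proves the first assertion in type $C_n$. It also covers $B_2=C_2$, where renumbering the nodes exchanges the two words.

Now let $n\ge3$. Consider the following property of a polytope: whenever its facet normals are expressed in a basis chosen among them, every $2\times2$ submatrix without zero entries is singular. This property is preserved by affine equivalence and by rescaling the normals. The Gelfand--Tsetlin polytope has it, since all entries and minors of such a matrix lie in $\{0,\pm1\}$.

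For $\jj^{(n)}$ in type $C_n$ we have
\[
\ell_1=a_1-2a_2+2a_3-2a_4-a_5+2a_6-\cdots,\qquad\ell_2=a_2-a_3+2a_4-a_6+\cdots .
\]
In the basis dual to $c_1,\dots,c_N$, the third vector is $(0,\frac12,1,0,\dots,0)$ and the sixth is $(0,0,0,0,1,1,0,\dots,0)$. So the coefficients of $c_3$ and $c_6$ in $\ell_1$ and $\ell_2$ form the invertible matrix
\[
\begin{pmatrix}1&1\\-\frac12&-1\end{pmatrix}.
\]
Thus $\Delta_{\jj^{(n)}}(\lambda)$ fails the property.

Finally, the map which doubles the coordinates $a_k$ with $i_k\ne n$ carries the string cone of type $B_n$ onto that of type $C_n$ \cite[Theorem~3.2]{CFL}. It pulls each form $\ell_k$ of type $C_n$ back to a positive multiple of the form $\ell_k$ of type $B_n$. So in type $B_n$ as well, the property holds for $\ii^{(n)}$ and fails for $\jj^{(n)}$.
\end{proof}

\end{document}
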